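\documentclass[10pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\may}{\mathrm{may}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\nil}{\mathit{nil}}
\newcommand{\term}{\mathit{end}}
\newcommand{\new}{\mathit{new}\ }
\newcommand{\free}{\mathit{free}\ }
\newcommand{\ask}{\mathit{ask}}
\newcommand{\lend}{\mathit{lend}}
\newcommand{\proc}[1]{\mathbf{#1}}
\newcommand{\defn}{\stackrel{\mathrm{def}}{=}}

\title{Testing Concurrent and Distributed Quantum Processes:\\
Full Abstraction and Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum protocol seldom meets its specification exactly. What matters is how much
more likely an event can become when the protocol replaces the specification inside a
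larger system, which may be entangled with it and scheduled by an adversary.

This contextual distance is studied for a process algebra in the style of QPAlg, with
qubit passing, nondeterminism and recursion. It is proved equal to the error with which
one process can simulate the other. For processes without recursion, approximating it
to inverse polynomial precision is PSPACE-complete when the scheduler is classical, and
EXP-complete when processes can also exchange qubits with the scheduler.
\end{abstract}

\section{Introduction}

An operational semantics describes how a quantum process runs, but it does not say when
one process may replace another. Marie Lalire and Philippe Jorrand gave such a semantics
for QPAlg \cite{LJ04} and left a more abstract one for further study. Several
equivalences have followed. Lalire's branching bisimilarity \cite{Lal06} is preserved by
most operators, though not by parallel composition. Yuan Feng, Runyao Duan and Mingsheng
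Ying obtained a congruence for qCCS \cite{FDY12}, and Yuxin Deng and Feng characterized
barbed congruence by open bisimulation \cite{DF12}. Lorenzo Ceragioli, Fabio Gadducci,
Giuseppe Lomurno and Gabriele Tedeschi restricted the observers on physical grounds, and
obtained a testing equivalence \cite{CGLT24} and a labelled characterization of a
contextual bisimilarity \cite{CGLT26}. The latter involves a closure under all
super-operators, and is decided for a class of processes where this closure can be
dropped.

These relations are exact, whereas noise and cryptography call for a distance.
Bisimulation distances have been proposed by Ying, Feng, Duan and Zhengfeng Ji
\cite{YFDJ09}, and by Feng and Ying \cite{FY15}. To our knowledge, no distance on
nondeterministic quantum processes has been proved equal to what contexts can observe,
and the complexity of that quantity has not been determined.

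This paper settles both questions for may testing \cite{DH84}. Theorem \ref{thm:fa}
identifies the contextual distance with a simulation error. It abstracts from silent
moves and allows recursion and entangled inputs. It also allows a process to exchange
qubits with the scheduler, so that an arbitrary eavesdropper becomes a form of
nondeterminism. The distance is then the value of a refereed game with many rounds, a
kind of game which is EXP-complete in general \cite{FK97,GW07}. Theorem \ref{thm:cx}
shows that, without such exchanges, the distance can nevertheless be approximated in
polynomial space, while with them the problem is EXP-complete.

Theorem \ref{thm:fa} has three sources. Deng, Rob van Glabbeek, Matthew Hennessy and
Carroll Morgan characterized probabilistic may testing by simulation \cite{DGHM08}.
Le Cam's randomization criterion \cite{LC64} was extended by minimax arguments to quantum
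experiments by Keiji Matsumoto \cite{Mat10}, and to finite quantum networks by Anna
Jen\v{c}ov\'a \cite{Jen20}. Simulators, and the idea of moving the adversary into the
environment, come from universal composability \cite{Can01,Unr10}, where Dominique Unruh
showed that, for classical protocols with bounded communication, the simulator need not
depend on the environment \cite{Unr05}. The algorithm of theorem \ref{thm:cx} uses as a
subroutine a method of Gus Gutoski and Xiaodi Wu \cite{GW13}, which extends the equality
QIP $=$ PSPACE \cite{JJUW11} to games where one player finishes before the other starts.
Here the two players alternate throughout.

The process algebra is defined in appendix \ref{app:alg}, and the quoted results are
stated in appendix \ref{app:quoted}. Section \ref{sec:test} characterizes the distance,
section \ref{sec:cx} determines its complexity, and section \ref{sec:ex} gives examples.

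\section{Testing Quantum Processes}
\label{sec:test}

\subsection{Moves and Agents}

The algebra has the operators of QPAlg, with finite sets of classical values. Three
prefixes are added: $\star!x$ hands the qubit $x$ to the scheduler, $\star?x$ obtains a
qubit from it, and $\omega$ reports success. A \emph{process} is a closed term without
$\omega$. It is \emph{plain} if it does not use $\star$, and \emph{finite} if it contains
no call to a definition.

Each state has finitely many \emph{moves}. A move comes with:
\begin{itemize}
\item a label, which is either $\tau$ or \emph{visible};
\item at most one \emph{wire}, that is, an input qubit or an output qubit;
\item one or two outcomes, each with a successor state and a completely positive map,
the sum of these maps being trace preserving.
\end{itemize}
Only measurements have two outcomes, and they are $\tau$-moves without a wire. The only
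$\tau$-moves with a wire are those of $\star!x$ and $\star?x$. A \emph{path} is a
sequence of moves and outcomes from the initial state.

Choices are made by \emph{agents}. At each turn, an agent receives one of finitely many
classical messages, possibly with a qubit, and takes one of finitely many decisions,
possibly sending a qubit. For each classical history, it has a finite dimensional memory
and a quantum instrument whose outcome is the decision. Distinct agents share no initial
state, and no computational bound is imposed. Two agents are equivalent if they give the
same probabilities to finite histories in every interaction. An agent is \emph{pure} if
each decision has a single Kraus operator.

\begin{lemma}\label{lem:agents}
Consider the agents with a given interface.
\begin{itemize}
\item[(a)] Any convex combination of the behaviors of two agents is the behavior of an
agent.
\item[(b)] Every agent is equivalent to a member of a compact Hausdorff space of pure
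agents, on which the probability of each finite history is continuous.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), the agent tosses a private coin at the start.

For (b), keeping the environment of each instrument in memory makes the agent pure.
After a history $h$, it has applied a linear map $V:I_h\to O_h\otimes M_h$, where $I_h$
and $O_h$ collect the qubits received and sent, and $M_h$ is the memory. Only the span of
the vectors $(\bra o\otimes 1)V\ket i$ in $M_h$ is used. Its dimension is at most
$n_h=\dim I_h\dim O_h$, and the Kraus operators respect these spans. Embed each span in
$\mathbb C^{n_h}$. Each turn becomes an isometry defined on a subspace, and it extends to
the whole space because its target is at least as large. The agent is now a point in a
product of compact sets of isometries. The probability of a finite history depends
continuously on finitely many of them.
\end{proof}

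\subsection{Contexts and Distance}

A \emph{context} $C$ is a closed term with one hole, which lies outside the definitions.
It may use $\omega$, and a state is \emph{successful} if it has an $\omega$-move.

A \emph{scheduler} is an agent which repeatedly selects a $\tau$-move, or halts. It
learns the outcome of the move and holds the other end of its wire. Let $\may(R)$ be the
supremum, over schedulers, of the probability that the term $R$ reaches a successful
state. The \emph{contextual distance} from $P$ to $Q$ is
$$d(P,Q)=\sup_C\ \bigl(\may(C[P])-\may(C[Q])\bigr).$$
If $\omega$ marks a violation of safety or secrecy, this is the largest additional risk
incurred by using $P$ in place of $Q$. By its definition, $d$ is nonnegative, satisfies
the triangle inequality, and is not increased by placing both processes in a context
without $\omega$. In particular,
$$d(P\parallel P',Q\parallel Q')\le d(P,Q)+d(P',Q').$$

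Without $\star$, schedulers are the usual randomized, history dependent ones. They see
the outcomes on which a term branches, unlike the schedulers of \cite{CGLT26}. A
measurement whose result must stay private, like the measurement without communication of
QPAlg, is written $\new y.\mathit{CNot}[x,y].\free y$.

\begin{lemma}\label{lem:dec}
Each state reachable from $C[P]$ splits into a state $c$ of the context and a state $s$
of $P$, with disjoint qubits. Success depends only on $c$. The $\tau$-moves are:
\begin{itemize}
\item the $\tau$-moves of $c$ alone;
\item the $\tau$-moves of $s$, if the hole is active in $c$;
\item if the hole is active, joint moves, in which a visible move of $s$ meets an offer
of the context. The offers and their effects depend only on $c$ and on the label.
\end{itemize}
\end{lemma}

\begin{proof}
Call the hole active if it lies only under parallel compositions, restrictions and left
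sides of sequential compositions. A hole which has been discarded counts as inactive
forever. Since $P$ is closed and a transmitted qubit receives a fresh name, no live qubit
is named on both sides. The list of moves follows from the rules of appendix
\ref{app:alg} by induction on the context.
\end{proof}

\subsection{Experiments and Simulators}

An \emph{experiment} $E$ on $P$ is an agent which builds a path of $P$. At each turn, it
either stops with the verdict \emph{yes} or \emph{no}, or \emph{requests} a move, silent
or visible, available at the end of the path. It supplies the input qubit of that move,
and receives the outcome and the output qubit. The number of requests has a finite bound,
the \emph{depth} of $E$. Let $a(E)$ be the probability of \emph{yes} when $P$ serves the
requests.

A \emph{simulator} $S$ is an agent which serves the same requests by means of $Q$. On a
request $m$, it performs any number of $\tau$-moves of $Q$, as a scheduler would. It then
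gives up, or answers as follows:
\begin{itemize}
\item if $m$ is visible, $S$ selects a move of $Q$ with the same label, and the qubit, if
any, travels directly between $E$ and $Q$;
\item if $m$ is silent, $S$ announces an outcome of $m$. It is then $S$ which takes the
input qubit of $m$ along with the request, or supplies its output qubit.
\end{itemize}
Let $b(E,S)$ be the probability that all requests are answered and the verdict is
\emph{yes}. The \emph{error} of $S$ is
$$\err(S)=\sup_E\ \bigl(a(E)-b(E,S)\bigr),$$
and $\err_n(S)$ is the same supremum over experiments of depth at most $n$.

The process $Q$ is \emph{convergent} if no agent selecting its moves can produce, with
positive probability, an infinite path with finitely many visible moves. Finite processes
are convergent, and loops which are left with probability one are allowed.

\subsection{Full Abstraction}

\begin{theorem}\label{thm:fa}
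For all processes $P$ and $Q$,
$$d(P,Q)=\sup_E\inf_S\ \bigl(a(E)-b(E,S)\bigr)=\sup_n\inf_S\ \err_n(S).$$
If $Q$ is convergent, then $d(P,Q)=\min_S\err(S)$. If $P$ is plain, contexts without
$\star$ give the same distance.
\end{theorem}

\begin{proof}
Let $v=\sup_E\inf_S(a(E)-b(E,S))$.

\smallskip\noindent{\bf From contexts to experiments.}
Fix a context $C$, a scheduler $D$ for $C[P]$ and an integer $n$. Let $E$ run $C$ and $D$
in its own memory for $n$ moves, turning each move that involves $P$ into a request. It
says \emph{yes} if a successful state is met. Then $a(E)$ is the probability that $D$
succeeds within $n$ moves.

Given $S$, define a scheduler $D'$ for $C[Q]$. It runs $D$ and $S$ in its memory and
records the state of $P$ presented to $D$. When $D$ selects a move of the context alone,
so does $D'$. When $D$ selects a $\tau$-move of $P$, $D'$ submits it to $S$, performs the
moves of $Q$ selected by $S$, and returns the answer to $D$. For a joint move, it does
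the same, and joins the visible move selected by $S$ to the offer selected by $D$. It
halts if $S$ gives up. All these moves exist by lemma \ref{lem:dec}.

The systems $(C,D',Q)$ and $(E,S,Q)$ are the same network of instruments, grouped in two
ways. Hence $\may(C[Q])\ge b(E,S)$ for every $S$, and $a(E)-\may(C[Q])\le v$. Taking
suprema over $n$, $D$ and $C$ gives $d(P,Q)\le v$.

\smallskip\noindent{\bf From experiments to contexts.}
Fix a pure experiment $E$ and $\eta>0$. Store its memory on qubits. Write a decision
among $e_1,\dots,e_k$ in unary on $k-1$ fresh qubits, which are measured in order until a
$1$ is found, the decision being $e_k$ if there is none. Each turn is now a unitary
followed by measurements, and the decision and the sequence of outcomes determine each
other. Circuits over $H$, $T$ and $\mathit{CNot}$ are dense up to a phase. So the
unitaries can be replaced by such circuits, changing $a(E)$ and every $b(E,S)$ by at most
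$\eta$.

For each path $h$, define a term $R_h$. It applies the circuit and the measurements of
$E$ at $h$, then continues according to the decision:
\begin{center}
\begin{tabular}{ll}
\emph{yes} & $\omega.\nil$\\
\emph{no} & $\nil$\\
a visible move $m$ & the complementary prefix, then $R_{hm}$\\
a $\tau$-move $m$ with an input & $\star!x.R_{hm}$\\
a $\tau$-move $m$ with an output & $\star?x.R_{hm}$\\
a measurement $m$ & $\tau.R_{hm0}+\tau.R_{hm1}$\\
any other $\tau$-move $m$ & $\tau.R_{hm}$
\end{tabular}
\end{center}
where $x$ is the qubit which $E$ supplies or expects, and the complement of the
termination label $\delta$ is $\mathit{done}?$, for a fresh signal $\mathit{done}$. With
$\epsilon$ the empty path, let
$$C=([\ ]\,;\mathit{done}!.\nil)\parallel R_\epsilon .$$
This context has no $\star$ if $P$ is plain.

A scheduler for $C[P]$ can read each request from the measurements of $R_h$ and perform
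it. For a silent request, it carries the qubit between $P$ and $R_h$, or selects the
summand that matches the outcome. Thus $\may(C[P])\ge a(E)$.

Conversely, let $D$ be a scheduler for $C[Q]$. On a request at $h$, a simulator $S$ runs
$D$ until $D$ selects the move given by the table. Meanwhile, $S$ performs the
$\tau$-moves of $Q$ that $D$ selects. It only pretends to perform the internal moves of
$R_h$, whose outcomes it knows from the request. The move from the table provides the
answer: a visible move of $Q$, an outcome, or a qubit passed to or from $D$. A
$\delta$-move of $Q$ is postponed until $\mathit{done}$ is communicated. If $D$ halts,
$S$ gives up.

The only change is that each turn of $E$ is executed at once, instead of being
interleaved with operations of $Q$ and $D$. These act on other qubits, so probabilities
are unchanged. Since success requires the verdict \emph{yes}, $D$ succeeds with
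probability at most $b(E,S)$. Therefore $d(P,Q)\ge\inf_S(a(E)-b(E,S))$. Letting $\eta$
tend to $0$ gives $d(P,Q)\ge v$.

\smallskip\noindent{\bf Exchange of quantifiers.}
By lemma \ref{lem:agents}(a), the function $a-b$ meets the convexity conditions of Fan's
theorem in each argument, for either sign. Experiments of depth at most $n$ range over a
compact space, where $a$ is continuous. There, $b(\cdot,S)$ is a sum of nonnegative
continuous functions, hence lower semicontinuous. Fan's theorem, applied to $b-a$, gives
$\inf_S\err_n(S)=\max_E\inf_S(a-b)$ for that depth. This proves the second equality.

If $Q$ is convergent, the interaction of $E$, $S$ and $Q$ is almost surely finite. Then
$1-b(E,\cdot)$ is the sum of the probabilities of the other finite endings, so $a-b$ is
lower semicontinuous on the compact space of simulators. Fan's theorem gives
$v=\min_S\err(S)$.
\end{proof}

Convergence cannot be omitted. Let $\proc A\defn c!.\proc A$ and
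$\proc B\defn\tau.\term+\tau.(\proc B\,;c!.\term)$. Each finite depth can be simulated
exactly, so $d(\proc A,\proc B)=0$. But a simulator must fix the number of signals before
emitting the first one, so every simulator has error $1$.

At distance zero, the quantification over inputs disappears. Request the moves of a path
$h$ of $P$ in order, using half of a fresh EPR pair for each input, and keep only the
outcomes listed in $h$. Let $J_P(h)$ be the resulting unnormalized state of the other
halves and of the outputs. Let $J_{S,Q}(h)$ be that state when $S$ serves the requests.

\begin{corollary}\label{cor:choi}
If $Q$ is convergent, then $d(P,Q)=0$ if and only if some simulator satisfies
$J_{S,Q}(h)=J_P(h)$ for every path $h$ of $P$.
\end{corollary}

\begin{proof}
These states are Choi matrices, so they determine the probability of \emph{yes} in any
experiment, and their equality gives $\err(S)=0$. Conversely, let $\err(S)=0$. Testing
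arbitrary effects after $h$ gives $J_P(h)\le J_{S,Q}(h)$. Both traces are $1$ for the
empty path. The sum $\sum_i\Tr\,J(hmi)$ equals $\Tr\,J(h)$ for $P$, and is at most
$\Tr\,J(h)$ for $S,Q$. By induction the traces are equal, and so are the matrices.
\end{proof}

\section{Computing the Distance}
\label{sec:cx}

An instance of the \emph{distance problem} consists of finite processes $P$ and $Q$, a
rational $\lambda$, and a positive integer $k$ written in unary. The question is whether
$d(P,Q)\ge\lambda+1/k$ or $d(P,Q)\le\lambda$, one of the two being promised. The lengths
of paths, the numbers of qubits and the numbers of moves of a state are all polynomial in
the size of the instance.

\begin{theorem}\label{thm:cx}
The distance problem is EXP-complete. For plain processes, it is PSPACE-complete.
\end{theorem}

\subsection{Quantum Schedulers}
\label{sec:exp}

\noindent{\bf Membership in EXP.}
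A referee tosses a hidden fair coin. It serves the requests of a first player $E$ either
with $P$, or with $Q$ driven by a second player $S$. Dummy messages fix the order and
number of turns, and an illegal message counts as \emph{no} or as giving up. In the first
case, $E$ wins if it says \emph{yes}. In the second, it wins unless all its requests are
answered and it says \emph{yes}. So $E$ wins with probability $(1+a(E)-b(E,S))/2$, and the
value of the game is $(1+d(P,Q))/2$ by theorem \ref{thm:fa}. This value can be
approximated in exponential time \cite{GW07}.

\smallskip\noindent{\bf Hardness.}
An arbitrary game cannot simply be played inside $Q$: on seeing a message that $P$ would
not send, the experiment would stop with \emph{no}. The reduction penalizes an experiment
which keeps a record of such messages. It does so by a chain of interference tests,
similar to the propagation terms of Kitaev's Hamiltonian \cite{KSV02}.

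Take an instance of a language in EXP, and the corresponding game of Feige and Kilian
between players Yes and No. In each of $n$ rounds, the referee questions Yes and then No.
Each question can be assumed to repeat all earlier questions to the same player. By
repetition and padding, $\ell=n+1$ is a power of two and the error is
$\varepsilon\le1/(16\ell)$.

The processes use a register in uniform superposition for the coins of the referee, and
registers $X_1,Y_1,\dots,X_n,Y_n$, initially zero. Each $X_j$ and $Y_j$ has a question
field and an answer field. For $0\le k\le n$, let $W_k$ be the sequence
$$
\begin{array}{ll}
\mbox{for } j=1,\dots,n: & [\ask_j]\,;\ \lend_j\,;\ [\ask'_j\,;\ \lend'_j]\\
\mbox{for } j=n,\dots,1: & [\lend'_j\,;\ \ask'_j]\,;\ \lend_j\,;\ [\ask_j]
\end{array}
$$
where
\begin{itemize}
\item operations in brackets are performed only when $j\le k$;
\item $\ask_j$ adds the $j$-th question for Yes, bitwise modulo 2, to the question field
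of $X_j$, and $\ask'_j$ does the same for No and $Y_j$;
\item questions are computed reversibly, with clean ancillas, from the coins and the
answer fields of the earlier registers (Toffoli gates are exact circuits over $H$, $T$
and $\mathit{CNot}$);
\item $\lend_j$ sends the qubits of $X_j$ on a gate $g$, then receives as many qubits,
which become $X_j$, and $\lend'_j$ does the same with $Y_j$ through $\star$.
\end{itemize}

The process $P$ runs $W_0$ and then offers the signal $\mathit{ok}!$. The process $Q$
first draws $k$ uniformly from $\{0,\dots,n\}$.
\begin{itemize}
\item If $k<n$, it prepares a qubit $c$ in the state $\ket+$. It runs $W_k$, and also
performs the two operations $\ask_{k+1}$, controlled by $c$. It then measures $c$ in the
basis $\{\ket+,\ket-\}$, and offers $\mathit{ok}!$ only on the result $\ket-$.
\item If $k=n$, it runs $W_n$, and computes the winner into a fresh qubit between the two
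loops. It measures this qubit at the end, and offers $\mathit{ok}!$ only if No has won.
\end{itemize}
Both processes are sequential and have polynomial size. Before $\mathit{ok}!$, they have
the same sequence of visible labels.

In the first loop of $W_n$, the coins and the returned answer fields serve only as
controls. Measuring them does not change the distribution of the winner. This
distribution is therefore that of the classical game, with $E$ and $S$ inducing
strategies for Yes and No. An agent is said to \emph{play coherently} a classical
strategy if it draws its private coins at the start, and then applies the involution
$\ket{u,z}\mapsto\ket{u,z\oplus f_j(u)}$ whenever it is lent its $j$-th register. Here
$f_j$ is the answer function for those coins.

Suppose that Yes has a strategy which wins with probability at least $1-\varepsilon$.
Let $E$ play it coherently, request $\mathit{ok}!$ and say \emph{yes}, so that $a(E)=1$.
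For $k<n$, the operations between the two controlled $\ask_{k+1}$ do not involve the
qubits of $S$, and they cancel in pairs. So $c$ is left in the state $\ket+$ and
$\mathit{ok}!$ is not offered. For $k=n$, it is offered with probability at most
$\varepsilon$. Thus $b(E,S)\le\varepsilon/\ell$ for every $S$, and
$$d(P,Q)\ge1-\frac1{16\ell^2}.$$

Suppose now that No has such a strategy. Let $S$ play it coherently, running $Q$ up to
its next visible move at each visible request. Let $E$ be any pure experiment. It can be
assumed to say \emph{yes} only after $\mathit{ok}!$, because postponing that verdict
preserves $a(E)$ and cannot increase $b(E,S)$. Purify the coins of $S$. Let $v_k$ be the
final vector of the whole system when $W_k$ is run, $\mathit{ok}!$ is granted and $E$
says \emph{yes}. Then $\|v_0\|^2=a(E)$.

In $W_{k+1}$, the operations $\ask'_{k+1}$ and $\lend'_{k+1}$ now cancel in pairs: they
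are involutions, and nothing between them touches the registers they use. So, in branch
$k<n$ of $Q$, the vector on which $c$ is measured is
$(\ket0v_k+\ket1v_{k+1})/\sqrt2$. In branch $n$, write $v_n=v^{\rm Yes}+v^{\rm No}$
according to the winner between the loops. Then $\|v^{\rm Yes}\|^2\le\varepsilon$. The
Cauchy--Schwarz and triangle inequalities give
\begin{align*}
b(E,S)&=\frac1\ell\Bigl(\sum_{k<n}\tfrac14\|v_k-v_{k+1}\|^2+\|v^{\rm No}\|^2\Bigr)\\
&\ge\frac1{4\ell^2}\Bigl(\sum_{k<n}\|v_k-v_{k+1}\|+\|v^{\rm No}\|\Bigr)^2\\
&\ge\frac{\max\bigl(0,\sqrt{a(E)}-\sqrt\varepsilon\bigr)^2}{4\ell^2}
\ \ge\ \frac{a(E)-2\sqrt\varepsilon}{4\ell^2}.
\end{align*}
Since $a(E)\le1$ and $2\sqrt\varepsilon\le1/2$, it follows that
$$d(P,Q)\le1-\frac1{8\ell^2}.$$
The two cases are separated by $1/(16\ell^2)$, which proves EXP-hardness.

\subsection{Classical Schedulers}

\noindent{\bf Hardness.}
Every language in PSPACE has an interactive proof with public coins \cite{Sha92}. Let $Q$
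create the necessary qubits and run the verifier by sequential composition. A coin is
$H[x].M[x](\term,\term)$, and a bit from the prover is $\tau.\term+\sigma_X[x].\term$,
where the Pauli gate $\sigma_X$ is a word in $H$ and $T$. Finally, $Q$ computes and
measures the verdict, and offers $\mathit{ok}!$ if the verifier accepts. By theorem
\ref{thm:fa}, $1-d(\mathit{ok}!.\nil,Q)$ is the maximum probability of acceptance. So the
problem is PSPACE-hard, even for a constant gap.

\smallskip\noindent{\bf Membership in PSPACE.}
The simulator will be improved by repeated play against best responses. The main point is
that it need not compete with the mixture of these responses. It suffices to compete with
the average of their amplitudes, which can be done in polynomially many steps.

Let $P$ and $Q$ be finite and plain. A simulator then has no wire, so it is a classical
strategy on a tree of histories, of polynomial depth $n$. At a \emph{decision node}, it
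selects a child. At an \emph{observation node}, it learns a decision of $E$ or an outcome
of $Q$. Keep only the branches which end with \emph{yes}, and let $\Gamma$ be the set of
their leaves. Then $\log|\Gamma|$ is polynomial, and
$$b(E,S)=\sum_{\gamma\in\Gamma}r(\gamma)\,b_\gamma(E)$$
where
\begin{itemize}
\item $r(\gamma)$ is the product of the probabilities of the decisions of $S$ along
$\gamma$;
\item $b_\gamma(E)$ is the probability of $\gamma$ when these decisions are imposed.
\end{itemize}
The simulator is identified with $r$. For $x\in\mathbb R_+^\Gamma$, let
$N(x)=\max_r\sum_\gamma r(\gamma)x_\gamma^2$. This number is computed from the
$x_\gamma^2$ by taking sums at observation nodes and maxima at decision nodes.

\begin{lemma}\label{lem:learn}
Let $0<\eta<1$. There are an integer $T_1$, polynomial in $n$, $\log|\Gamma|$ and
$1/\eta$, and an explicit rule which selects a strategy $r_s$ from
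$y_1,\dots,y_{s-1}\in\mathbb R_+^\Gamma$, with the following property. If $N(y_s)\le1$
and $\sum_\gamma r_s(\gamma)y_{s,\gamma}^2\le\beta$ for all $s\le T_1$, then
$$N\Bigl(\frac1{T_1}\sum_sy_s\Bigr)\le\beta+\eta.$$
\end{lemma}

\begin{proof}
One may assume $\beta\le1$. As is usual in online learning \cite{CBL06}, maxima are
replaced by $p$-norms, for an integer $p\ge2$. Define $\varphi_u(x)$ as $x_\gamma^2$ at a
leaf, as $\sum_i\varphi_i(x)$ at an observation node with children $i$, and as
$(\sum_i\varphi_i(x)^p)^{1/p}$ at a decision node. Each $\sqrt{\varphi_u}$ is a monotone
norm on the coordinates below $u$, and the function $\varphi$ at the root satisfies
$N\le\varphi$.

For a positive vector $x$, let $r_x$ select the child $i$ of $u$ with probability
$(\varphi_i(x)/\varphi_u(x))^p$. The rule is
$$x_0=(1/|\Gamma|,\dots,1/|\Gamma|),\qquad r_s=r_{x_{s-1}},\qquad x_s=x_{s-1}+y_s.$$

Put $\alpha=1-1/p$, and differentiate along $x+ty$ with $y\ge0$ and $t\ge0$. At a
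decision node, with $w_i=(\varphi_i/\varphi_u)^{p-1}$,
$$\varphi_u'=\sum_iw_i\varphi_i',\qquad
\varphi_u''=\sum_iw_i\varphi_i''
+(p-1)\Bigl(\sum_iw_i\frac{\varphi_i'^2}{\varphi_i}-\frac{\varphi_u'^2}{\varphi_u}\Bigr).$$
The first formula gives $\partial\varphi/\partial x_\gamma=2r_x(\gamma)^\alpha x_\gamma$,
hence $\varphi(x)=\sum_\gamma r_x(\gamma)^\alpha x_\gamma^2$ by homogeneity. In the
second, $\varphi_i'^2/\varphi_i\le4\varphi_i(y)$ by the triangle inequality, and
$\sum_iw_i\varphi_i(y)\le\varphi_u(y)$ by H\"older's inequality. Induction on the tree
gives $\varphi''\le(2+4pn)\varphi(y)$. By Taylor's formula and the Cauchy--Schwarz
inequality,
\begin{equation}\label{eq:smooth}
\varphi(x+y)\le\varphi(x)
+2\sqrt{\varphi(x)}\Bigl(\sum_\gamma r_x(\gamma)^\alpha y_\gamma^2\Bigr)^{1/2}
+(1+2pn)\varphi(y).
\end{equation}

Let $G=|\Gamma|^{1/p}$. If $N(y)\le1$, then each $y_\gamma\le1$, and H\"older's
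inequality gives
$$\sum_\gamma r(\gamma)^\alpha y_\gamma^2\le
G\Bigl(\sum_\gamma r(\gamma)y_\gamma^2\Bigr)^\alpha$$
for every strategy $r$. Taking $r=r_y$ shows that $\varphi(y)\le G$, first for positive
$y$ and then by continuity. Put $\beta'=G(\beta+1/p)$ and $L=G(1+2pn)$. Since
$\beta^\alpha\le\beta+1/p$, inequality (\ref{eq:smooth}) yields
$$\varphi(x_s)\le\bigl(\sqrt{\varphi(x_{s-1})}+\sqrt{\beta'}\bigr)^2+L.$$
As $\varphi(x_0)\le1$, induction gives
$\sqrt{\varphi(x_s)}\le s\sqrt{\beta'}+\sqrt{(s+1)L}$. The quantity to be bounded is
therefore at most $(\sqrt{\beta'}+\sqrt{2L/T_1})^2$. This is at most $\beta+\eta$ for
suitable $p=O((1+\log|\Gamma|)/\eta)$ and $T_1=O(L/\eta^2)$.
\end{proof}

An average of amplitudes is useful only if it preserves the probability of \emph{yes}
against $P$. This holds when the experiments leave $P$ in nearly the same state. To
express this, let $P$ and $Q$ keep the qubits they free, so that each outcome of a move
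has a single Kraus operator. Let $\rho_h(E)$ be the unnormalized state of the qubits of
$P$ when $E$ says \emph{yes} after the path $h$, and let
$$\rho(E)=\Bigl(\bigoplus_h\rho_h(E)\Bigr)\oplus\bigl(1-a(E)\bigr).$$
This is a density matrix, and $a(E)=\Tr(\Pi\rho(E))$, where $\Pi$ projects onto all
blocks but the last. The matrices $\rho$ and $Y$ below have the same block structure.

\begin{lemma}\label{lem:avg}
Let $\rho$ be a density matrix, and let $E_1,\dots,E_{T_1}$ satisfy
$\|\rho(E_s)-\rho\|_1\le\eta^2$. Then some experiment $\bar E$ satisfies
$$a(\bar E)\ge\Tr(\Pi\rho)-2\eta,\qquad
\sqrt{b_\gamma(\bar E)}\le\frac1{T_1}\sum_s\sqrt{b_\gamma(E_s)}
\quad\mbox{for all }\gamma.$$
\end{lemma}

\begin{proof}
Take the $E_s$ pure, with common and sufficiently large memories. When $E_s$ says
\emph{yes} after $h$, the joint vector of $P$ and $E_s$ purifies $\rho_h(E_s)$. Append to
$E_s$ a unitary on its memory which turns this vector into the canonical purification
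$\sum_i\sqrt{\rho_h(E_s)}\ket i\otimes\ket i$. This changes no probability. Let $\psi_s$
be the direct sum of these vectors over $h$, and define $\psi$ from $\rho$ in the same
way. The Powers--St{\o}rmer inequality gives $\|\psi_s-\psi\|\le\eta$.

The experiment $\bar E$ is a linear combination in the manner of \cite{CW12}. It prepares
an index $s$ in uniform superposition and runs $E_s$ controlled by this index. Its Kraus
operator for a decision is thus $\sum_s\ket s\bra s\otimes K_s$, where $K_s$ is that of
$E_s$. When the decision is \emph{yes}, it confirms the verdict only if the index is
found in the uniform superposition. The linear map it applies along a path ending with
\emph{yes} is then the average of those of the $E_s$.

Against $P$, this produces the average of the $\psi_s$, whose norm is at least
$\|\psi\|-\eta$, and $\|\psi\|^2=\Tr(\Pi\rho)\le1$. Against $Q$, along $\gamma$, it
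produces an average of vectors of norms $\sqrt{b_\gamma(E_s)}$. Both inequalities follow.
\end{proof}

\noindent{\bf Best responses.}
Let $K=\eta^{-2}$. For fixed $r$ and $\rho$, and for Hermitian $Y$ with $\|Y\|\le K$,
define
$$\Psi(E,Y)=a(E)-b(E,r)-\Tr\bigl(Y(\rho(E)-\rho)\bigr).$$
With $r$ fixed, the referee of section \ref{sec:exp} faces the single player $E$. It has
polynomially many rounds and explicit matrices of exponential dimension. If it keeps the
path and the qubits of $P$, then $\Psi(E,Y)$ is the expectation, in its final state, of
an observable which is affine in $Y$ and has norm $O(K)$. For a given final state, an
optimal $Y$ is obtained from a spectral decomposition. The theorem of Gutoski and Wu
therefore provides $\tilde E$ and $\tilde Y$ such that
\begin{equation}\label{eq:br}
\max_E\Psi(E,\tilde Y)\le\tilde v+\eta,\qquad
\tilde v=a(\tilde E)-b(\tilde E,r)-K\|\rho(\tilde E)-\rho\|_1 .
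\end{equation}

\noindent{\bf The algorithm.}
For $t=1,\dots,T_2$:
\begin{enumerate}
\item Compute $\rho_t$ from $Y_1,\dots,Y_{t-1}$ by matrix multiplicative weights.
\item For $s=1,\dots,T_1$, select $r_s$ by the rule of lemma \ref{lem:learn}, restarted
for each $t$. Apply (\ref{eq:br}) to $r_s$ and $\rho_t$, obtaining $\tilde E_s$,
$\tilde Y_s$ and $\tilde v_s$. Put $y_{s,\gamma}=b_\gamma(\tilde E_s)^{1/2}$.
\item For an $s$ which minimizes $\tilde v_s$, put $v_t=\tilde v_s$, $Y_t=\tilde Y_s$ and
$r^t=r_s$.
\end{enumerate}
The result is $v=\max_tv_t$. Here $T_2$ is a polynomial large enough to ensure
$\frac1{T_2}\sum_t\Tr(Y_t(\sigma-\rho_t))\le\eta$ for every density matrix $\sigma$.

\smallskip\noindent{\bf Correctness.}
For any $E$, averaging (\ref{eq:br}) over $t$ gives
$$\frac1{T_2}\sum_t\bigl(a(E)-b(E,r^t)\bigr)\le v+2\eta.$$
Hence $d(P,Q)\le v+2\eta$ by theorem \ref{thm:fa}.

In the other direction, $d(P,Q)\ge v_t-4\eta$ for each $t$. This is clear if $v_t<0$.
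Otherwise, $\tilde v_s\ge v_t\ge0$ for all $s$, which forces
$\|\rho(\tilde E_s)-\rho_t\|_1\le1/K=\eta^2$. It also gives
$$b(\tilde E_s,r_s)\le a(\tilde E_s)-v_t\le\beta,\qquad\mbox{where }
\beta=\Tr(\Pi\rho_t)+\eta^2-v_t .$$
Let $\bar E$ be given by lemma \ref{lem:avg}. By lemma \ref{lem:learn},
$b(\bar E,S)\le\beta+\eta$ for every simulator. Therefore
$$d(P,Q)\ge\Tr(\Pi\rho_t)-2\eta-\beta-\eta\ge v_t-4\eta.$$
So $|d(P,Q)-v|\le4\eta$, and $\eta=1/(10k)$ decides the instance.

\smallskip\noindent{\bf Space.}
The algorithm has polynomially many stages. Each consists of a call to the algorithm of
Gutoski and Wu, and of sums, products, roots and matrix functions on arrays of
exponential size. All of these have uniform circuits of polynomial depth. The estimates
of lemma \ref{lem:learn} and of multiplicative weights hold for arbitrary sequences $y_s$
and $Y_t$, so they apply to the rounded values actually computed. Keeping polynomially
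many bits then changes each inequality by an exponentially small amount. The whole
computation has polynomial depth, and is in PSPACE \cite{Bor77}. This completes the proof
of theorem \ref{thm:cx}.

\section{Examples}
\label{sec:ex}

\subsection{Measuring Half of an EPR Pair}

$$
\begin{array}{lcl}
\proc{Measure}&\defn&g?x.M[x](c_0!.\nil,\ c_1!.\nil)\\
\proc{Guess}&\defn&g?x.(c_0!.\nil+c_1!.\nil)
\end{array}
$$
For each known pure input, a scheduler can give the signals of $\proc{Guess}$ the same
probabilities as those of $\proc{Measure}$. Yet $d(\proc{Measure},\proc{Guess})=1/2$.
Indeed, an experiment can send half of an EPR pair, measure the other half, and say
\emph{yes} if the announced outcome agrees. Then $a=1$ and $b\le1/2$. Conversely, a
simulator which announces a fair bit achieves $b\ge a/2$ in every experiment.

\subsection{Teleportation}

$$
\begin{array}{lcl}
\proc{Alice}[x,y]&\defn&\mathit{CNot}[x,y].H[x].
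M[x]\bigl(M[y](c_{00}!.\nil,\ c_{01}!.\nil),\\
&&\hspace{105pt}M[y](c_{10}!.\nil,\ c_{11}!.\nil)\bigr)\\
\proc{Bob}[z]&\defn&\sum_{i,j}c_{ij}?.\sigma_X^j[z].\sigma_Z^i[z].\mathit{out}!z.\nil\\
\proc{Teleport}&\defn&\mathit{in}?x.\new y.\new z.H[y].\mathit{CNot}[y,z].\\
&&\quad(\proc{Alice}[x,y]\parallel\proc{Bob}[z])
\backslash\{c_{00},c_{01},c_{10},c_{11}\}\\
\proc{Wire}&\defn&\mathit{in}?x.\mathit{out}!x.\nil
\end{array}
$$
To imitate $\proc{Teleport}$ with $\proc{Wire}$, a simulator announces two fair bits as
Alice's outcomes. On both sides, each outcome halves the weight of the path. The
reference qubit is maximally mixed before the output, and forms an EPR pair with the
output afterwards. In the other direction, a simulator runs the protocol and ignores the
outcomes. By corollary \ref{cor:choi}, both distances are zero.

\subsection{Eavesdropping}

In the first process below, Eve obtains a qubit. In the second, she only learns the
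result of measuring it.
$$\proc{Steal}\defn g?x.{\star}!x.\nil\qquad\qquad
\proc{Read}\defn g?x.M[x](\nil,\nil)$$
A simulator can measure the stolen qubit, so $d(\proc{Read},\proc{Steal})=0$. In the
other direction, let the input be half of an EPR pair. The qubit prepared by the
simulator is not entangled with the other half, so the pair passes the projection onto
the EPR state with probability at most $1/2$. Preparing $\ket i$ on outcome $i$ amounts
to applying the identity or $\sigma_Z$ with equal probabilities, which gives $b\ge a/2$.
Hence $d(\proc{Steal},\proc{Read})=1/2$.

\section{Conclusion}

The largest effect of replacing one quantum process by another, over all contexts and
schedulers, has been identified with a simulation error. For a convergent specification,
a single simulator attains this error. For finite processes, the cost of approximating it
depends on the scheduler: the problem is PSPACE-complete if the scheduler handles only
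classical data, and EXP-complete if it can hold qubits.

Some questions remain. The EXP-hardness proof gives an inverse polynomial gap, and does
not settle the case of constant precision. Communications of unbounded integers have not
been treated. Neither have schedulers which cannot see the branch taken by a process,
such as those of \cite{CGLT26}.

\appendix

\section{The Process Algebra}
\label{app:alg}

The algebra is adapted from QPAlg \cite{LJ04}. Classical values range over finite sets
and are absorbed in the names of signals. Choices are guarded. Initialization and
liberation of qubits are explicit prefixes. The gate $T=\mathrm{diag}(1,e^{i\pi/4})$ is
included for universality.

\subsection{Syntax}

$$
\begin{array}{lcl}
P&::=&\term\ \mid\ \alpha_1.P_1+\dots+\alpha_n.P_n\ \mid\ M[x](P_0,P_1)\\
&\mid&P\,;P\ \mid\ P\parallel P\ \mid\ P\backslash L\ \mid\ \proc A[\tilde x]\\[4pt]
\alpha&::=&\tau\ \mid\ \omega\ \mid\ c!\ \mid\ c?\ \mid\ g!x\ \mid\ g?x\ \mid\
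{\star}!x\ \mid\ {\star}?x\\
&\mid&\new x\ \mid\ \free x\ \mid\ U[\tilde x]
\end{array}
$$
where
\begin{itemize}
\item $c$ is a signal, $g$ is a gate, and $L$ is a finite set of signals and gates;
\item $U\in\{H,T,\mathit{CNot}\}$, and $\nil$ is the empty sum;
\item $g?x$, $\star?x$ and $\new x$ bind $x$;
\item there are finitely many definitions $\proc A[\tilde x]\defn P$, with the free names
of $P$ among $\tilde x$.
\end{itemize}

\subsection{Semantics}

A state is a term together with a finite set $q$ of \emph{live} qubit names, initially
empty. The density matrix of these qubits is transformed by the maps attached to the
moves. A move on existing qubits requires their names to be live and distinct. A binder
always introduces a fresh name.

A sum has one move for each enabled summand $\alpha.P$, which leads to $P$:
\begin{center}
\begin{tabular}{lll}
prefix & label & effect\\\hline
$\tau$, $\omega$, $c!$, $c?$ & the prefix & identity\\
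$g!x$, $\star!x$ & $g!$, $\tau$ respectively & $x$ leaves $q$ and becomes the output\\
$g?x$, $\star?x$ & $g?$, $\tau$ respectively & the input joins $q$ as $x$\\
$\new x$ & $\tau$ & $x$ joins $q$ in the state $\ket0$\\
$\free x$ & $\tau$ & $x$ leaves $q$ and is traced out\\
$U[\tilde x]$ & $\tau$ & $U$ is applied to $\tilde x$
\end{tabular}
\end{center}
The term $M[x](P_0,P_1)$ has one $\tau$-move, whose outcome $i$ projects $x$ onto
$\ket i$ and leads to $P_i$. The term $\term$ has a $\delta$-move to $\nil$. A call has a
$\tau$-move to the instantiated body of its definition. The other operators inherit moves,
with their wires, outcomes and maps:
$$
\frac{P\xrightarrow{\mu}(P_i)_i}{P\,;Q\xrightarrow{\mu}(P_i\,;Q)_i}\ \mu\ne\delta
\qquad
\frac{P\xrightarrow{\delta}P'}{P\,;Q\xrightarrow{\tau}Q}
\qquad
\frac{P\xrightarrow{\mu}(P_i)_i}{P\backslash L\xrightarrow{\mu}(P_i\backslash L)_i}
$$
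$$
\frac{P\xrightarrow{\mu}(P_i)_i}{P\parallel Q\xrightarrow{\mu}(P_i\parallel Q)_i}\
\mu\ne\delta
\qquad
\frac{P\xrightarrow{e!}P'\quad Q\xrightarrow{e?}Q'}
{P\parallel Q\xrightarrow{\tau}P'\parallel Q'}
\qquad
\frac{P\xrightarrow{\delta}P'\quad Q\xrightarrow{\delta}Q'}
{P\parallel Q\xrightarrow{\delta}\nil}
$$
where
\begin{itemize}
\item in the rule for restriction, $\mu$ uses no name of $L$;
\item $e$ is a signal or a gate, and the symmetric rules for $\parallel$ are omitted;
\item in a communication between $g!x$ and $g?y$, the output is connected to the input,
so that $x$ is renamed $y$ in $q$ and no wire remains.
\end{itemize}

\section{Quoted Results}
\label{app:quoted}

\noindent{\bf Minimax \cite{Fan53}.}
Let $X$ be a compact Hausdorff space, $Y$ a set, and $f:X\times Y\to\mathbb R$ lower
semicontinuous in $x$. Suppose that each convex combination of two functions
$f(x,\cdot)$ is bounded below by some $f(x',\cdot)$, and that each convex combination of
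two functions $f(\cdot,y)$ is bounded above by some $f(\cdot,y')$. Then
$\min_x\sup_yf=\sup_y\min_xf$.

\smallskip\noindent{\bf Refereed games \cite{FK97,GW07}.}
Each language in EXP has a polynomial time classical referee, with private coins and
private exchanges with two players, such that the player defending the correct answer can
win with probability at least $2/3$ against every opponent. Sequential repetition reduces
the error exponentially. Conversely, the value of a zero-sum game between two quantum
players, with a referee given by circuits of polynomial size, can be approximated to
inverse polynomial precision in exponential time.

\smallskip\noindent{\bf Parallel min-max \cite{GW13}.}
Let a referee be given by an initial state and $n$ explicit unitaries of dimension $D$,
and let $\sigma(E)$ be its final state after interacting with one quantum player $E$. Let
$\mathcal H$ be a compact convex set of Hermitian matrices of norm at most $K$, with an
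oracle for approximate linear optimization over $\mathcal H$. Then explicit matrices for
a player $\tilde E$, and a matrix $\tilde H\in\mathcal H$, such that
$$\max_E\Tr(\tilde H\sigma(E))\le\min_{H\in\mathcal H}\Tr(H\sigma(\tilde E))+\eta,$$
can be computed in parallel time polynomial in $n$, $K$, $1/\eta$ and $\log D$. The
result is stated there for $0\le H\le1$, and this form follows by an affine rescaling.
The unitaries of $\tilde E$ are recovered from the successive states of the referee by
matching purifications.

\smallskip\noindent{\bf Matrix multiplicative weights \cite{AK16}.}
Let $Y_1,\dots,Y_T$ be Hermitian matrices of dimension $D$ and norm at most $K$, with
$T\ge\ln D$. Let $\rho_t$ be the density matrix proportional to
$\exp(\theta\sum_{t'<t}Y_{t'})$, where $\theta=K^{-1}\sqrt{\ln D/T}$. Then, for every
density matrix $\sigma$,
$$\frac1T\sum_t\Tr\bigl(Y_t(\sigma-\rho_t)\bigr)\le2K\sqrt{\ln D/T}.$$

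\noindent{\bf Square roots \cite{PS70}.}
Positive semidefinite matrices satisfy $\|\sqrt A-\sqrt B\|_2^2\le\|A-B\|_1$.

\smallskip\noindent{\bf Depth and space \cite{Bor77,JJUW11}.}
Circuits of polynomial depth, generated in polynomial space, can be evaluated in
polynomial space. Products, exponentials and spectral decompositions of matrices of
exponential dimension and polynomial norm can be approximated by such circuits, with
exponentially small error.

\end{document}
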